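# Approximately Proportional and Pareto-Optimal Allocations: Submodular Valuations of Any Sign, and Beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

For additive valuations, proportionality up to one item (PROP1) is compatible with Pareto-optimality for goods, chores, and their mixtures, even when agents have different entitlements. For general submodular valuations, compatibility was known only for monotone goods and equal entitlements. We ask how far it extends and prove the following.

- A PROP1 and Pareto-optimal allocation exists for **arbitrary submodular valuations and arbitrary entitlements**, provided that at least one agent has non-negative value for the set of all items. Neither monotonicity nor non-negativity is needed. In fact, some allocation remains PROP1 under every Pareto improvement.
- The proviso cannot be dropped. For chores with unequal entitlements, a single non-additive agent can make the two properties incompatible.
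- For non-negative subadditive valuations and $n$ equally entitled agents, the best approximation of PROP1 that is compatible with Pareto-optimality is exactly $n/(2n-1)$. Exact PROP1 is compatible with a quarter of the maximum Nash welfare.
- Finding a Pareto-optimal allocation that approximates PROP1 within any constant factor requires exponential communication, already for two agents with monotone submodular valuations.

These results answer the open questions of Andersen, Caragiannis, Ipsen, and Søltoft (2025). The answer on Nash welfare is tight up to a constant factor.

## 1 Introduction

An agent who is entitled to a fraction $b$ of a set of items may reasonably ask for a fraction $b$ of its value. Indivisibility can make this impossible. Proportionality up to one item (PROP1), due to Conitzer, Freeman, and Shah (2017), asks only that she be at most one item away from this amount. A basic question is whether this guarantee can be given without waste, that is, by a Pareto-optimal allocation.

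For additive valuations the answer is yes, for all signs of the item values and all entitlements (Aziz, Moulin, and Sandomirskiy 2020). Andersen et al. (2025) took the question beyond additivity. They showed that maximum Nash welfare allocations are PROP1 for monotone submodular goods and equal entitlements, and that compatibility fails for XOS valuations. Since then, the stronger notion of envy-freeness up to one good (EF1) has turned out to be incompatible with Pareto-optimality for two submodular agents (Mackenzie and Suzuki 2026; Chandramouleeswaran and Nimbhorkar 2026). This makes PROP1 a natural candidate for a general theorem on fair and efficient allocation under diminishing marginal values.

The usual tools do not give such a theorem. The additive proof rounds an efficient fractional allocation and relies on linearity. Nash welfare is unsuited to negative values, and it also fails for unequal entitlements. With three identical goods and entitlements $0.8$, $0.1$, and $0.1$, maximizing weighted Nash welfare gives one good to each agent, which violates PROP1 for the first.

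Nor can we apply Pareto improvements to an arbitrary PROP1 allocation. Suppose that an agent with entitlement $1/2$ values one item at $4$ and eight items at $1$ each. Two small items satisfy her PROP1 condition. The large item alone is better for her, but does not satisfy it.

**Our contribution.** We call a bundle *safe* for an agent if she strictly prefers it to every bundle that violates her PROP1 condition. Safety survives Pareto improvements. Our main theorem says that all agents can receive safe bundles simultaneously, for any submodular valuations and any entitlements, as long as one agent has non-negative value for the set of all items.

Andersen et al. asked whether PROP1 and Pareto-optimality are compatible for *satiating* (non-negative, possibly non-monotone) submodular goods. This is a special case of the theorem. To our knowledge, the theorem is also new for monotone submodular goods with unequal entitlements. In that case, we can additionally give each agent a third of her anyprice share. See Section 3.

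In Section 4, we show that the sign condition cannot be removed. We construct an instance with chores, in which all agents but one are additive and no Pareto-optimal allocation is PROP1, even if an agent may discard an item instead of adding one. Thus, the additive theorem extends to submodular goods but not to submodular chores.

The next two sections treat the other questions of Andersen et al., which concern equal entitlements. In Section 5, we prove that $n/(2n-1)$ is the best approximation of PROP1 compatible with Pareto-optimality, both for monotone XOS and for satiating subadditive goods. We also show that the price of PROP1 with respect to Nash welfare lies between $e^{1/e}$ and $4$ for these classes. In Section 6, we rule out an efficient algorithm for PROP1 and Pareto-optimality with monotone submodular goods.

**Related work.** Algorithms for PROP1 and Pareto-optimality with additive valuations were given by Barman and Krishnamurthy (2019) for goods and by Aziz, Moulin, and Sandomirskiy (2020) in general. The latter paper also observes that Pareto improvements can destroy PROP1. For monotone submodular goods, Caragiannis et al. (2019) combine Pareto-optimality with a marginal version of EF1, which implies PROP1 (Andersen et al. 2025). A distinction between instances that are good overall and those that are bad overall also governs competitive division of divisible items (Bogomolnaia et al. 2017).

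Safety is the PROP1 analogue of the *strong EEFX share* of Akrami et al. (2026), who prove that share feasible for additive goods and equal entitlements. Our proof uses the greedy vectors of Edmonds (1970), the reduction to ordered instances of Bouveret and Lemaître (2016), and the bidding game of Babaioff, Ezra, and Feige (2021), including their idea of bidding the value of the best remaining item. Packaging chores with goods is also a known device; see, e.g., Aziz et al. (2025). The new ingredient is a condition on the total value of small items, which follows from a violation of PROP1, survives a particular packaging, and suffices to win a safe bundle.

In Section 5, we shrink and reassign the bundles of a maximum Nash welfare allocation. This follows the approach of Caragiannis, Gravin, and Huang (2019), Feldman, Mauras, and Ponitka (2024), and Barman and Suzuki (2026). The last paper obtains EF1 with half of the maximum Nash welfare for monotone subadditive goods, a class in which EF1 does not imply PROP1. The reduction in Section 6 is in the style of Nisan and Segal (2006).

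## 2 Preliminaries

An instance has $n\ge 2$ agents and a set $M$ of $m\ge1$ items. We write $[k]=\{1,\dots,k\}$, with $[0]=\emptyset$. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$ and an *entitlement* $b_i>0$. The entitlements sum to $1$. We omit braces around single items in function arguments and write $v(g\mid S)=v(S\cup\{g\})-v(S)$.

A valuation $v$ is

- *submodular* if $v(g\mid S)\ge v(g\mid T)$ whenever $S\subseteq T$ and $g\notin T$;
- *subadditive* if $v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq M$, disjoint or not;
- *monotone XOS* if it is the maximum of finitely many non-negative additive functions.

Following Andersen et al., we speak of *satiating goods* when all bundles have non-negative value, and of *monotone goods* when all marginal values are non-negative. We speak of *chores* when all marginal values are non-positive.

An *allocation* $A=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles. No item may be left unallocated. A *Pareto improvement* of $A$ is an allocation in which no agent has lower value and some agent has higher value. An allocation without one is *Pareto-optimal*. For non-negative valuations, the *Nash welfare* is $\mathrm{NW}(A)=\left(\prod_i v_i(A_i)\right)^{1/n}$.

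For a set function $v$, let
$$v^*(S)=\max\{v(S\cup G): G\subseteq M,\ |G|\le 1\}.$$
An allocation is *$\alpha$-PROP1* if $v_i^*(A_i)\ge \alpha\, b_i v_i(M)$ for every agent $i$. It is *PROP1* if this holds with $\alpha=1$.

When chores are present, it is customary to let an agent reach $b_iv_i(M)$ by either adding or removing at most one item (Aziz et al. 2022). We call this weaker requirement *two-sided PROP1*. Our main theorem achieves the stronger notion, and our counterexample rules out the weaker one.

A bundle $S$ is *deficient* for agent $i$ if $v_i^*(S)<b_iv_i(M)$. A bundle $X$ is *safe* for her if $v_i(X)>v_i(S)$ for every deficient bundle $S$. An allocation is safe if every agent's bundle is safe for her.

**Claim 1.** *A safe allocation is PROP1, and so is each of its Pareto improvements. If a safe allocation exists, then a PROP1 and Pareto-optimal allocation exists.*

*Proof.* A deficient bundle is not safe, and a bundle that is at least as valuable as a safe one is safe. Since there are finitely many allocations, every sequence of Pareto improvements ends. ∎

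## 3 When are PROP1 and Pareto-optimality compatible?

Our main result is the following.

**Theorem 2.** *Consider an instance with submodular valuations and arbitrary entitlements in which $v_i(M)\ge0$ for at least one agent $i$. There is a safe allocation in which every agent has non-negative value. In particular, there is a PROP1 and Pareto-optimal allocation.*

The proof has three steps. We replace the valuations by additive lower bounds, eliminate the negative item values, and auction the resulting goods.

Call agent $i$ *demanding* if she has a deficient bundle of non-negative value. For any other agent, every bundle of non-negative value is safe. For a demanding agent $i$, fix a deficient bundle $S_i$ of maximum value and set
$$T_i=v_i(S_i),\qquad \delta_i=v_i^*(S_i)-v_i(S_i),\qquad V_i=v_i(M).$$
A bundle is safe for her exactly when its value exceeds $T_i$. Moreover,
$$T_i\ge0,\qquad \delta_i\ge0,\qquad T_i+\delta_i<b_iV_i. \tag{1}$$
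In particular, $V_i>0$.

We say that an additive function $a$ on a finite set $E$ is *rich* for a demanding agent $i$ if
$$a(E)\ge V_i\qquad\text{and}\qquad \sum_{g\in E:\ 0<a(g)\le\delta_i}a(g)\ \ge\ V_i-T_i. \tag{2}$$
The first step establishes richness, the second preserves it, and the third uses it.

**Lemma 3.** *Every agent $i$ has an additive function $a_i$ on $M$ such that $a_i(M)=v_i(M)$ and $a_i(X)\le v_i(X)$ for all $X\subseteq M$. If $i$ is demanding, $a_i$ can be chosen to be rich for her.*

*Proof.* List the items as $g_1,\dots,g_m$, with those of $S_i$ first if $i$ is demanding. Define
$$a_i(g_k)=v_i(g_k\mid\{g_1,\dots,g_{k-1}\}).$$
Then $a_i$ agrees with $v_i$ on every prefix of the list, including $M$. For any bundle $X$, submodularity gives
$$v_i(X)=\sum_{g_k\in X}v_i\big(g_k\mid X\cap\{g_1,\dots,g_{k-1}\}\big)\ge a_i(X).$$

Suppose that $i$ is demanding. Every item $g\notin S_i$ has $a_i(g)\le v_i(g\mid S_i)\le\delta_i$, and these items have total value $V_i-T_i$ under $a_i$. Omitting the non-positive terms does not decrease this total, so (2) holds. ∎

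The functions $a_i$ can have negative item values, even for satiating goods. We remove them by packaging the items that everybody dislikes with some desirable ones. An arbitrary package could use up the small items counted in (2). We avoid this by first sorting the items.

**Lemma 4.** *There are a finite set $E$ and non-negative additive functions $z_1,\dots,z_n$ on $E$ with the following properties.*

1. *For every demanding agent $i$, the function $z_i$ is rich for $i$.*
2. *For every allocation $B$ of $E$, there is an allocation $A$ of $M$ with $a_i(A_i)\ge z_i(B_i)$ for all $i$.*

*Proof.* Let $x_i(1)\ge\dots\ge x_i(m)$ be the item values of $a_i$ in sorted order. We regard $x_i$ as an additive function on the set $[m]$ of *positions*.

Let $p$ be the last position that has non-negative value for some agent. It exists because some agent has $x_i([m])=v_i(M)\ge0$. Each position in $[p]$ is non-negative for some agent, and each position in $Q=[m]\setminus[p]$ is negative for all agents. Define additive functions $y_i$ by
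$$y_i(k)=\begin{cases}\max\{x_i(k),0\}&\text{if }k\le p,\\ x_i(k)&\text{if }k\in Q.\end{cases}$$

Let $r\in\{0,\dots,p\}$ be the smallest integer such that $y_j(Q\cup[r])\ge0$ for some agent $j$. Such an integer exists, since $y_j([m])\ge v_j(M)$ for every $j$. Treat $\pi=Q\cup[r]$ as a single item, and let
$$E=\{\pi\}\cup\{r+1,\dots,p\}.$$
Set $z_i(\pi)=\max\{y_i(\pi),0\}$ and $z_i(k)=y_i(k)$ for $r<k\le p$.

*Property 1.* Let $i$ be demanding. We have $z_i(E)\ge y_i([m])\ge V_i$. For the second inequality in (2), there are two cases.

- Suppose that $r=0$ or $y_i(r)>\delta_i$. Every position in $[r]$ then has $x_i$-value above $\delta_i$, and every position in $Q$ has negative value. So every position $k$ with $0<x_i(k)\le\delta_i$ appears in $E$ with its value unchanged. The inequality is inherited from $a_i$.
- Suppose that $r\ge1$ and $y_i(r)\le\delta_i$. The minimality of $r$ gives $y_i(Q\cup[r-1])<0$, and hence $z_i(\pi)\le\delta_i$. By the sorting, all other elements of $E$ also have value at most $\delta_i$. The sum in (2) therefore equals $z_i(E)\ge V_i\ge V_i-T_i$.

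*Property 2.* Start from $B$. If the holder of $\pi$ has negative $y$-value for it, pass it to an agent whose $y$-value for it is non-negative. Then unpack $\pi$. In the resulting allocation of positions, every agent $i$ has $y_i$-value at least $z_i(B_i)$.

Next, whenever a position in $[p]$ has negative $x$-value for its holder, pass it to an agent whose $x$-value for it is non-negative. Now every agent $i$ has $x_i$-value at least $z_i(B_i)$.

Finally, for $k=1,\dots,m$, let the holder $i$ of position $k$ pick a remaining item of $M$ that maximizes $a_i$. Only $k-1$ items have been taken, so her item has value at least $x_i(k)$. This produces the required allocation $A$. ∎

We allocate $E$ through the *bidding game* of Babaioff, Ezra, and Feige (2021), in the form used by Ben Uziahu and Feige (2023). Agent $i$ starts with budget $b_i$. In each round, every agent with positive budget submits a non-negative bid that she can afford. A highest bidder pays her bid and takes one remaining item of her choice. Ties are broken arbitrarily. If all budgets run out, the remaining items are assigned arbitrarily.

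**Lemma 5.** *Let $z$ be a non-negative additive function on $E$ that is rich for a demanding agent $i$. In the bidding game on $E$, agent $i$ has a strategy that wins a bundle of $z$-value greater than $T_i$, whatever the other agents do.*

*Proof.* We omit the index $i$. Let $L$ be the total value of the items with $z(g)>\delta$. If $L>T$, multiply the values of these items by $T/L$. Otherwise, change nothing. The resulting additive function $w$ satisfies $0\le w\le z$ and
$$\sum_{g:\ w(g)>\delta}w(g)\le T. \tag{3}$$
By (2), we have $w(E)\ge V$ in both cases.

Let $X$ denote the agent's current bundle. As long as $w(X)\le T$, she chooses a remaining item $g$ that maximizes $w$, bids $w(g)/V$, and takes $g$ if she wins. Once $w(X)>T$, she bids zero.

We check that these bids are affordable. While $w(X)\le T$, she has spent exactly $w(X)/V$. If $w(g)\le\delta$, then $w(X)+w(g)\le T+\delta$. If $w(g)>\delta$, then all items she took earlier also have value above $\delta$, and (3) gives $w(X)+w(g)\le T$. In both cases, (1) shows that her past payments and her current bid total strictly less than $b$.

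Suppose that she finishes with $w(X)\le T$. Each item $h$ taken by another agent then cost at least $w(h)/V$. The other agents have total budget $1-b$, so $w(E\setminus X)\le(1-b)V$. It follows that $w(X)\ge bV>T$, a contradiction. Thus $z(X)\ge w(X)>T$. ∎

*Proof of Theorem 2.* Run the bidding game on the set $E$ of Lemma 4. Each demanding agent $i$ uses the strategy of Lemma 5 for $z_i$, and the other agents bid zero. Convert the outcome $B$ into an allocation $A$ of $M$ using Lemma 4. For every agent $i$,
$$v_i(A_i)\ge a_i(A_i)\ge z_i(B_i)\ge0.$$
If $i$ is demanding, we also have $z_i(B_i)>T_i$. Hence $A$ is safe, and Claim 1 applies. ∎

Since Lemma 5 holds against arbitrary opponents, it can be combined with other guarantees. The *anyprice share* of agent $i$ is
$$\mathrm{APS}_i=\min_{q}\ \max\{v_i(X):q(X)\le b_i\},$$
where $q$ ranges over non-negative item prices summing to $1$. Ben Uziahu and Feige (2023, Theorem 1) prove that an agent with a monotone submodular valuation has a strategy in the bidding game that guarantees value at least $\mathrm{APS}_i/(3-2b_i)$.

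**Corollary 6.** *For monotone submodular goods and arbitrary entitlements, there is a PROP1 and Pareto-optimal allocation that gives each agent $i$ value at least $\mathrm{APS}_i/3$.*

*Proof.* The functions of Lemma 3 are now non-negative, so we can run the game directly on $M$. A demanding agent with $T_i\ge\mathrm{APS}_i/3$ uses Lemma 5 for $a_i$. All other agents use the strategy of Ben Uziahu and Feige. Every agent obtains a safe bundle of value at least $\mathrm{APS}_i/3$, and Pareto improvements preserve both properties. ∎

## 4 Does compatibility extend to chores?

The instances not covered by Theorem 2 are those with $v_i(M)<0$ for all agents. Here, two-sided PROP1 is the appropriate notion. On its own, it can always be achieved. Indeed, the additive lower bounds in Lemma 3 exist without any sign assumption, and a two-sided PROP1 allocation for them is also one for the original valuations. However, it may now conflict with Pareto-optimality.

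**Theorem 7.** *There is an instance with chores, submodular valuations, and unequal entitlements in which no Pareto-optimal allocation is two-sided PROP1. All agents but one have additive valuations.*

*Proof.* We describe the instance through the costs $c_i=-v_i$. There are $30$ *small* agents $1,\dots,30$, each with entitlement $1/2000$. There is also one *large* agent, numbered $0$, with entitlement $0.985$. The items consist of $30$ pairs $D_1,\dots,D_{30}$, a set $P$ of $30$ items, and a set $Z$ of $700$ items.

Small agent $j$ has the following additive costs.

| item in | $D_j$ | $P$ | $D_k$, $k\ne j$ | $Z$ |
|---|---|---|---|---|
| cost for agent $j$ | 2 | 2 | 5 | 5 |

The large agent has cost
$$c_0(X)=5\,|X\cap Z|+|X\cap P|+16\prod_{j=1}^{30}\frac{|X\cap D_j|}{2}.$$
The product expands into a non-negative combination of indicator functions $\mathbf 1[Y\subseteq X]$ with $Y\neq\emptyset$. Each such function of $X$ has non-negative, non-decreasing marginals. Hence $v_0=-c_0$ is submodular, and all items are chores.

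We have $c_j(M)=32\cdot2+758\cdot5=3854$ for each small agent, and $c_0(M)=3546$. The proportional costs are therefore
$$b_jc_j(M)=1.927\qquad\text{and}\qquad b_0c_0(M)=3492.81.$$

Suppose that $A$ is Pareto-optimal and two-sided PROP1. Every item costs a small agent at least $2$, so each small agent holds at most one item.

Assume that some small agent $j$ holds an item $g$ that costs her $5$. Let $R$ be the set of other small agents who hold an item from one of the pairs, and let $r=|R|$. Consider the following exchange.

1. Agent $j$ and the agents in $R$ hand their items to the large agent.
2. Agent $j$ takes both items of $D_j$ from the large agent.
3. Each agent in $R$ takes one item of $P$ from the large agent.

Step 3 is possible because small agents hold at most $29-r$ items of $P$. The cost of agent $j$ falls from $5$ to $4$, and no other small agent is worse off. The large agent ends with no item of $D_j$, so the product term in her cost becomes zero.

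If $g$ belongs to a pair, the large agent's cost does not increase, and the exchange is a Pareto improvement. Consequently, no small agent in $A$ holds an item from another agent's pair.

Now suppose that $g\in Z$. By the previous paragraph, each agent in $R$ holds an item of her own pair. The product term before the exchange is thus $16\cdot2^{-r}$, and the large agent's cost changes by
$$5-\left(r+16\cdot 2^{-r}\right).$$
The expression in parentheses equals $16,9,6,5,5$ for $r=0,1,2,3,4$, and it exceeds $5$ for $r\ge5$. The exchange is again a Pareto improvement.

It follows that the large agent holds all of $Z$. After adding or removing at most one item, her cost is at least $699\cdot5=3495>3492.81$. This contradicts two-sided PROP1. ∎

No such example exists with two agents.

**Corollary 8.** *For two agents with arbitrary submodular valuations and arbitrary entitlements, there is a two-sided PROP1 and Pareto-optimal allocation.*

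*Proof.* By Theorem 2, we may assume that $v_i(M)<0$ for both agents. The functions $v_i'(X)=v_i(M\setminus X)-v_i(M)$ are submodular, with $v_i'(\emptyset)=0$ and $v_i'(M)>0$. Apply Theorem 2 to them, with entitlements $1-b_i$, to obtain a PROP1 and Pareto-optimal allocation $(X_1,X_2)$.

Set $A_i=M\setminus X_i$. Complementation is a bijection on two-agent allocations, and $v_i(A_i)=v_i'(X_i)+v_i(M)$. So $A$ is Pareto-optimal. Finally, $v_i'(X_i\cup G)\ge(1-b_i)v_i'(M)$ is equivalent to $v_i(A_i\setminus G)\ge b_iv_i(M)$. ∎

## 5 How fair and efficient can allocations of subadditive goods be?

In the rest of the paper, all entitlements equal $1/n$. For subadditive goods, either PROP1 or Pareto-optimality has to be relaxed. We give a guarantee for each choice.

**Theorem 9.** *Every instance with satiating subadditive goods has*

1. *a Pareto-optimal and $\frac{n}{2n-1}$-PROP1 allocation with at least half of the maximum Nash welfare;*
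2. *a PROP1 allocation with at least a quarter of the maximum Nash welfare.*

Both parts follow from one lemma. Given a family $\mathcal F$ of bundles, call a bundle $X$ *$\mathcal F$-light* if $X\setminus\{g\}\notin\mathcal F$ for every $g\in X$.

**Lemma 10.** *Consider an instance with satiating subadditive goods, a number $\gamma\in(0,1]$, and a family $\mathcal G_i$ of bundles for each agent $i$. Suppose that, whenever $\mathcal G_i\ne2^M$, there is a subfamily $\mathcal F_i\subseteq\mathcal G_i$ that is closed under taking supersets and satisfies:*

*(a) $v_i(X)\ge\gamma\, v_i(S)$ for all $X\in\mathcal F_i$ and $S\notin\mathcal G_i$;*

*(b) removing at most $n-1$ bundles that are $\mathcal F_i$-light from $M$ leaves a member of $\mathcal F_i$.*

*Then, for every allocation $O$, there is an allocation $A$ with $A_i\in\mathcal G_i$ for all $i$ and $\mathrm{NW}(A)\ge\frac\gamma2\,\mathrm{NW}(O)$.*

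*Proof.* If $O_i\in\mathcal G_i$ for all $i$, take $A=O$. Otherwise, fix an agent $j$ with $O_j\notin\mathcal G_j$. We construct $A$ in two phases.

*Phase 1.* We maintain disjoint, possibly empty *pieces*, held by distinct agents. Each piece has a label $i$ and is a subset of $O_i$. Items outside the pieces are *free*, and agents without a piece are *waiting*. Initially there are no pieces.

Let $k_i$ be the current number of pieces with label $i$. These pieces and the set of free items of $O_i$ partition $O_i$ into $k_i+1$ parts. Let $B_i$ be a part that agent $i$ values most. By subadditivity,
$$v_i(B_i)\ge \frac{v_i(O_i)}{k_i+1}. \tag{4}$$
As long as possible, apply one of the following rules to a waiting agent $i$.

- **Rule 1.** If $B_i\in\mathcal G_i$, agent $i$ takes $B_i$. If this part was a piece, its holder becomes waiting. Otherwise, it becomes a new piece with label $i$.
- **Rule 2.** If $B_i\notin\mathcal G_i$ and some piece $X$ is not $\mathcal F_i$-light, choose $g\in X$ with $X\setminus\{g\}\in\mathcal F_i$. Item $g$ becomes free, and agent $i$ takes the reduced piece, which keeps its label. Its former holder becomes waiting.

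Consider the triple consisting of the number of pieces, the number of free items, and the number of pieces whose holder equals their label. Each step increases this triple lexicographically, so the phase ends.

The numbers $k_i$ never decrease, and their sum is at most $n$. Only agent $j$ can create a piece with label $j$. She cannot create the first one, since $B_j=O_j\notin\mathcal G_j$ while $k_j=0$. Hence she never uses Rule 1.

*Phase 2.* At this point, every waiting agent $i$ has $B_i\notin\mathcal G_i$, and every assigned bundle is $\mathcal F_i$-light. We preserve the latter property throughout the phase.

While some agent $i$ is waiting, at most $n-1$ bundles are assigned. By (b), the set of free items belongs to $\mathcal F_i$. Among all sets of free items that belong to $\mathcal F_h$ for some waiting agent $h$, choose an inclusion-minimal one and assign it to such an agent. By minimality, the new bundle is $\mathcal F_i$-light for every agent $i$ who is still waiting.

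When nobody is waiting, give the remaining free items to agent $j$. Her bundle belongs to $\mathcal F_j$ before this addition, and hence after it. Call the resulting allocation $A$.

*The guarantee.* Every $A_i$ belongs to $\mathcal G_i$. Moreover, either $A_i$ was obtained as $B_i$ through Rule 1, or $A_i\in\mathcal F_i$ and $B_i\notin\mathcal G_i$ held at some point of Phase 1. By (a) and (4),
$$v_i(A_i)\ge\frac{\gamma\, v_i(O_i)}{k_i+1},$$
where $k_i$ now denotes its value at the end of Phase 1. Since $\sum_i(k_i+1)\le2n$, the inequality of arithmetic and geometric means gives $\prod_i(k_i+1)\le2^n$. The bound on Nash welfare follows. ∎

*Proof of Theorem 9.* For each agent, define
$$u_i(X)=\min_{X\subseteq Y\subseteq M}v_i(Y).$$
This function is monotone and satisfies $0\le u_i\le v_i$ and $u_i(M)=v_i(M)$. It is also subadditive. Indeed, if $Y$ and $Y'$ attain the minima for $X$ and $X'$, then
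$$u_i(X\cup X')\le v_i(Y\cup Y')\le u_i(X)+u_i(X').$$
Furthermore, for every item $g$ and every bundle $S$,
$$u_i(g)\le v_i(S\cup\{g\})\le v_i^*(S). \tag{5}$$
We apply Lemma 10 to a maximum Nash welfare allocation $O$.

*Part 1.* Let $\theta_i=v_i(M)/(2n-1)$. We need $v_i^*(A_i)\ge\theta_i$. If every bundle satisfies this condition, set $\mathcal G_i=2^M$. Otherwise, $\theta_i>0$, and (5) gives $u_i(g)<\theta_i$ for every item $g$. In this case, set
$$\mathcal G_i=\{X:v_i(X)\ge\theta_i\},\qquad \mathcal F_i=\{X:u_i(X)\ge\theta_i\}.$$
The family $\mathcal F_i$ is contained in $\mathcal G_i$ and closed under supersets, and (a) holds with $\gamma=1$.

A non-empty $\mathcal F_i$-light bundle $X$ satisfies $u_i(X)\le u_i(X\setminus\{g\})+u_i(g)<2\theta_i$ for any $g\in X$. By subadditivity, removing at most $n-1$ light bundles leaves a set of $u_i$-value at least $v_i(M)-2(n-1)\theta_i=\theta_i$. So (b) holds.

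Take the allocation given by Lemma 10 and apply Pareto improvements until it is Pareto-optimal. This preserves membership in each $\mathcal G_i$ and does not decrease Nash welfare.

*Part 2.* Let $t_i=v_i(M)/n$, and let $\mathcal G_i$ consist of the bundles that are not deficient for $i$. If $\mathcal G_i\neq2^M$, then $t_i>0$, and (5) gives $u_i(g)<t_i$ for every item $g$. Set
$$\mathcal F_i=\{X: u_i(X)\ge t_i/2\ \text{ and }\ u_i^*(X)\ge t_i\}.$$
This family is closed under supersets and contained in $\mathcal G_i$. Every deficient bundle has value below $t_i$, so (a) holds with $\gamma=1/2$.

We claim that every $\mathcal F_i$-light bundle $X$ has $u_i(X)<t_i$. Suppose instead that $u_i(X)\ge t_i$. Then $X$ contains two distinct items $g$ and $h$. The sets $X\setminus\{g\}$ and $X\setminus\{h\}$ cover $X$, so one of them has $u_i$-value at least $t_i/2$. Adding one item to that set gives $X$. Hence that set belongs to $\mathcal F_i$, contradicting lightness.

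Removing at most $n-1$ light bundles therefore leaves a set of $u_i$-value at least $t_i$, and this set belongs to $\mathcal F_i$. So (b) holds, and Lemma 10 completes the proof. ∎

The approximation of PROP1 in the first part is optimal for every number of agents.

**Theorem 11.** *For every $n\ge2$, there is an instance with identical monotone XOS valuations in which no Pareto-optimal allocation is $\alpha$-PROP1 for any $\alpha>\frac{n}{2n-1}$.*

*Proof.* The items are a set $R$ of $2n-1$ goods and one further good $s$. All agents have the valuation
$$v(X)=\max\{|X\cap R|,\ |X\cap\{s\}|\}.$$

Suppose that every agent holds an item of $R$. Then $s$ contributes nothing to its holder, and some agent $i$ holds exactly one item of $R$. Give $s$ to agent $i$ and pass her item of $R$ to another agent. This is a Pareto improvement.

Hence, in every Pareto-optimal allocation, some agent has a bundle $X\subseteq\{s\}$. She has $v^*(X)=1$, whereas $v(M)/n=(2n-1)/n$. ∎

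The *price of PROP1* for a class of instances is the supremum, over instances with positive maximum Nash welfare, of the ratio between that maximum and the best Nash welfare of a PROP1 allocation.

**Theorem 12.** *The price of PROP1 lies between $e^{1/e}$ and $4$, both for monotone XOS goods and for satiating subadditive goods.*

*Proof.* The upper bound follows from Theorem 9. For the lower bound, take an integer $\ell\in[n]$ and a multiple $q\ge2$ of $\ell$. The items form disjoint sets $R$ and $S$, with $|R|=nq$ and $|S|=n$. All agents have the monotone XOS valuation
$$v(X)=\max\big\{|X\cap R|,\ (q-1)\cdot\min\{1,|X\cap S|\}\big\}.$$

The proportional share is $q$. In a PROP1 allocation, every agent therefore holds at least $q-1$ items of $R$, and her value equals the number of such items she holds. The values sum to $nq$, so the Nash welfare is at most $q$.

Alternatively, divide $R$ equally among $\ell$ agents and give each other agent at least one item of $S$. This yields Nash welfare at least $(q-1)(n/\ell)^{\ell/n}$. Letting $q\to\infty$ and $\ell/n\to1/e$ proves the bound. ∎

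## 6 Can PROP1 and Pareto-optimal allocations be computed efficiently?

For strictly increasing submodular valuations, each property is easy to obtain separately. Round-Robin gives PROP1 (Andersen et al. 2025), and assigning everything to one agent is Pareto-optimal. Obtaining both is hard, even if PROP1 is only approximate.

We use the lower bound for set disjointness (Kalyanasundaram and Schnitger 1992; Razborov 1992). If two parties each hold a subset of a universe of size $N$, they need $\Omega(N)$ bits of communication to decide whether the subsets intersect. This holds even with shared randomness and error probability $1/3$.

**Theorem 13.** *Fix $\alpha\in(0,1]$. For two agents with strictly increasing submodular valuations, finding an $\alpha$-PROP1 and Pareto-optimal allocation with probability at least $2/3$ requires $2^{\Omega(m)}$ bits of communication. It also requires $2^{\Omega(m)}$ value or demand queries. If the valuations are given by circuits, the problem is NP-hard.*

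*Proof.* Let $m$ be large enough that $r=\lfloor\alpha m/4\rfloor\ge1$, and fix a set $Z$ of $r$ items. Agent $i\in\{1,2\}$ privately holds a family $\mathcal H_i\subseteq2^Z$. Set $f_i(\emptyset)=0$ and, for non-empty $X$, define
$$f_1(X)=\mathbf 1[X\cap Z\in\mathcal H_1],\qquad f_2(X)=\mathbf 1[Z\setminus X\in\mathcal H_2].$$
The valuations are
$$v_i(X)=4m|X|-|X|^2+f_i(X).$$

Every marginal value is at least $4m-(2m-1)-1>0$. For distinct items $g,h\notin X$, consider the difference $v_i(g\mid X)-v_i(g\mid X\cup\{h\})$. The quadratic term contributes $2$ to it, and $f_i$ contributes at least $-2$. Thus $v_i$ is strictly increasing and submodular.

Let $A$ be $\alpha$-PROP1 and Pareto-optimal. We have $v_i(M)\ge3m^2$, so a bundle $X$ with fewer than $r$ items satisfies
$$v_i^*(X)\le4mr\le\alpha m^2<\alpha\, v_i(M)/2.$$
Hence $r\le|A_1|\le m-r$.

Suppose that some set $D$ belongs to $\mathcal H_1\cap\mathcal H_2$. By the bounds on $|A_1|$, there is an allocation $A'$ with $|A'_1|=|A_1|$ and $A'_1\cap Z=D$. It has $f_1(A'_1)=f_2(A'_2)=1$. Since $A'$ is not a Pareto improvement of $A$, we must also have $f_1(A_1)=f_2(A_2)=1$.

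Consequently, the two families intersect if and only if $A_1\cap Z=Z\setminus A_2$ belongs to both. Given $A$, the agents can check this with two more bits. Finding $A$ therefore requires $\Omega(2^r)$ bits. The agents can simulate a query algorithm by announcing the answers to its queries, each of which takes $O(m)$ bits. This gives the query bound.

Finally, let $\mathcal H_1=\mathcal H_2$ encode the satisfying assignments of a Boolean formula on $r$ variables. The valuations then have polynomial-size circuits, and $A$ reveals whether the formula is satisfiable. ∎

## 7 Conclusion and open problems

For submodular valuations and arbitrary entitlements, PROP1 and Pareto-optimality are compatible whenever some agent has non-negative value for the set of all items, and they can be incompatible otherwise. For satiating subadditive goods, we have determined how much PROP1 must be relaxed to retain Pareto-optimality.

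Several questions remain. Theorem 7 relies on unequal entitlements, and we do not know whether two-sided PROP1 and Pareto-optimality are compatible for submodular chores and three or more equally entitled agents. Our construction of a safe allocation uses a most valuable deficient bundle for each agent. Can a safe allocation be found in polynomial time? Theorem 13 does not exclude this, since a safe allocation need not be Pareto-optimal. Finally, the exact constant in Theorem 12 is open.

## References

- Akrami, H.; Feige, U.; Mahara, R.; Mehlhorn, K.; and Rathi, N. 2026. The power of share-based notions in proving envy-based fairness guarantees. arXiv:2602.11732.
- Andersen, M. J.; Caragiannis, I.; Ipsen, A. B.; and Søltoft, A. 2025. Computing approximately proportional allocations of indivisible goods: Beyond additive and monotone valuations. arXiv:2508.12453.
- Aziz, H.; Caragiannis, I.; Igarashi, A.; and Walsh, T. 2022. Fair allocation of indivisible goods and chores. *Autonomous Agents and Multi-Agent Systems* 36.
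- Aziz, H.; Lu, X.; Mackenzie, S.; and Suzuki, M. 2025. Fair division with indivisible goods, chores, and cake. Preprint.
- Aziz, H.; Moulin, H.; and Sandomirskiy, F. 2020. A polynomial-time algorithm for computing a Pareto optimal and almost proportional allocation. *Operations Research Letters* 48.
- Babaioff, M.; Ezra, T.; and Feige, U. 2021. Fair-share allocations for agents with arbitrary entitlements. In *EC*.
- Barman, S.; and Krishnamurthy, S. K. 2019. On the proximity of markets with integral equilibria. In *AAAI*.
- Barman, S.; and Suzuki, M. 2026. Compatibility of fairness and Nash welfare under subadditive valuations. In *SODA*.
- Ben Uziahu, G.; and Feige, U. 2023. On fair allocation of indivisible goods to submodular agents. arXiv:2303.12444.
- Bogomolnaia, A.; Moulin, H.; Sandomirskiy, F.; and Yanovskaya, E. 2017. Competitive division of a mixed manna. *Econometrica* 85.
- Bouveret, S.; and Lemaître, M. 2016. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems* 30.
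- Caragiannis, I.; Gravin, N.; and Huang, X. 2019. Envy-freeness up to any item with high Nash welfare: The virtue of donating items. In *EC*.
- Caragiannis, I.; Kurokawa, D.; Moulin, H.; Procaccia, A. D.; Shah, N.; and Wang, J. 2019. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation* 7.
- Chandramouleeswaran, H.; and Nimbhorkar, P. 2026. Approximate envy-freeness and Pareto optimality beyond additivity. arXiv:2607.18220.
- Conitzer, V.; Freeman, R.; and Shah, N. 2017. Fair public decision making. In *EC*.
- Edmonds, J. 1970. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*.
- Feldman, M.; Mauras, S.; and Ponitka, T. 2024. On optimal tradeoffs between EFX and Nash welfare. In *AAAI*.
- Kalyanasundaram, B.; and Schnitger, G. 1992. The probabilistic communication complexity of set intersection. *SIAM Journal on Discrete Mathematics* 5.
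- Mackenzie, S.; and Suzuki, M. 2026. When one good is not enough: EF1 and Pareto optimality are not compatible for submodular valuations. arXiv:2607.17811.
- Nisan, N.; and Segal, I. 2006. The communication requirements of efficient allocations and supporting prices. *Journal of Economic Theory* 129.
- Razborov, A. A. 1992. On the distributional complexity of disjointness. *Theoretical Computer Science* 106.
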